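# A spectral version of Győri's conjecture and Turán numbers of edge-disjoint copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\rho(G)$ be the spectral radius of an $n$-vertex graph $G$. Győri conjectured, and Balogh and Wigal proved, an asymptotically sharp linear bound for the number of edge-disjoint copies of $K_{r+1}$ in terms of the average degree.

We prove that for every $r\ge3$ the average degree can be replaced by the spectral radius: the fractional $K_{r+1}$-packing number of $G$ is at least $\frac{n}{r+1}\big(\rho(G)-\frac{r-1}{r}n\big)$. For triangles we obtain a weaker bound, which is still asymptotically tight at the Turán graph and at the complete graph. These inequalities yield a spectral Turán theorem for any number of edge-disjoint graphs of bounded order.

Finally, for every non-bipartite graph $F$ and $n^{2-c}\ll k\ll n^2$, we determine the second-order terms of the Turán number and the spectral Turán number of $k$ edge-disjoint copies of $F$.

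## 1 Introduction

For a graph family $\mathcal H$, let ${\rm ex}(n,\mathcal H)$ and ${\rm spex}(n,\mathcal H)$ be the largest size and the largest spectral radius of an $\mathcal H$-free graph of order $n$. We write $T_{n,r}$ for the Turán graph, $E_n$ for the empty graph and $G+H$ for the join. Throughout, $r\ge2$ and
$$p=1-\frac1r .$$

A central question in spectral extremal graph theory is which theorems about the number of edges remain true for the spectral radius. Wilf [17] showed that a $K_{r+1}$-free graph has $\rho(G)\le pn$. Wang, Kang and Xue [16] proved the conjecture of Cioabă, Desai and Tait [5] that, for large $n$, spectral extremal graphs are edge extremal when ${\rm ex}(n,H)=e(T_{n,r})+O(1)$. Fang, Tait and Zhai [6] and Byrne [4] extended this to a small linear surplus.

Let $\mathbb G(F_1,\dots,F_k)$ be the family of edge-disjoint unions of $F_1,\dots,F_k$. For fixed $k$ and color-critical graphs $F_i$ of the same chromatic number, both extremal problems for this family are solved in [6]. The spectral problem for triangles is due to Lin, Zhai and Zhao [12]. These proofs use stability, so they apply only to graphs close to $T_{n,r}$.

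The edge problem for cliques has been studied for all $k$. Győri [7] proved that $e(T_{n,r})+k$ edges force $(1-o(1))k$ edge-disjoint copies of $K_{r+1}$ when $k=o(n^2)$. He conjectured that they always force $(2-o(1))k/(r+1)$ copies. Král', Lidický, Martins and Pehova [10] settled the case of triangles, and Balogh and Wigal [3] derived the whole conjecture from the next theorem. Here $\nu^*_{r+1}(G)$ is the largest total of nonnegative weights on the copies of $K_{r+1}$ such that each edge carries weight at most $1$.

**Theorem 1.1** ([3]). *Every graph $G$ of order $n$ satisfies*
$$\nu^*_{r+1}(G)\ge\frac{n}{r+1}\Big(\frac{2e(G)}n-pn\Big).$$

For later work on the edge problem see [2, 9, 13]. Our main result replaces the average degree by the spectral radius, with the same constant.

**Theorem 1.2.** *Let $r\ge3$. Every graph $G$ of order $n$ satisfies*
$$\nu^*_{r+1}(G)\ge\frac{n}{r+1}\big(\rho(G)-pn\big).$$

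Since $\rho(G)\ge 2e(G)/n$, this contains both Theorem 1.1 and Wilf's theorem for $r\ge3$. It also applies to graphs with fewer edges than $T_{n,r}$, about which Theorem 1.1 says nothing. The graphs $T_{n,r}$ and $K_n$ show that neither constant can be improved.

We do not know whether Theorem 1.2 holds for triangles. The following inequality does include them. It loses at most a factor $\frac{2r-2}{2r-1}$, and it is an ingredient in the proof of Theorem 1.2.

**Theorem 1.3.** *Let $r\ge2$. Every graph $G$ of order $n$ satisfies*
$$\nu^*_{r+1}(G)\ge\frac{r}{(r+1)(2r-1)}\big(\rho(G)^2-p^2n^2\big).$$

As an application we bound the spectral Turán number of $\mathbb G(F_1,\dots,F_k)$ with no restriction on $k$ and no criticality assumption.

**Theorem 1.4.** *Fix $r$, $h$ and $\varepsilon>0$, and let $n$ be sufficiently large. Let $F_1,\dots,F_k$ be $(r+1)$-chromatic graphs of order at most $h$, and put $L=\sum_i e(F_i)$. Then*
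$${\rm spex}\big(n,\mathbb G(F_1,\dots,F_k)\big)\le
\begin{cases}
pn+\dfrac{2L}{rn}+\varepsilon n, & r\ge3,\\[2mm]
\sqrt{n^2/4+3L/2}+\varepsilon n, & r=2.
\end{cases}$$

The coefficients of $L$ are optimal, because $K_n$ contains no member of the family when $L>\binom n2$.

For subquadratic $k$ we can find the second-order term itself. For a graph $F$ with $\chi(F)=r+1$, define
$$\gamma(F)=\min\Big\{\sum_{u\in I}d_F(u):\ I\text{ is independent and }\chi(F-I)\le r\Big\}.$$
Write $\mathbb G_k(F)$ for $\mathbb G(F,\dots,F)$ with $k$ entries.

**Theorem 1.5.** *Let $\chi(F)=r+1\ge3$. There is a constant $c\in(0,1]$, with $c=1$ if $F$ is color-critical, such that whenever $k/n^{2-c}\to\infty$ and $k/n^2\to0$,*
$${\rm ex}\big(n,\mathbb G_k(F)\big)=e(T_{n,r})+\Big(\frac{\gamma(F)}{r}+o(1)\Big)k,$$
$${\rm spex}\big(n,\mathbb G_k(F)\big)=pn+\Big(\frac{(2r-1)\gamma(F)}{r(r-1)}+o(1)\Big)\frac kn.$$

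For $F=K_{r+1}$ we have $\gamma(F)=r$, and the first formula is Győri's. For a color-critical $F$ with $\gamma(F)>r$, such as $K_4$ minus an edge, the value $e(T_{n,r})+k-1$ found in [6] for fixed $k$ does not persist.

Section 2 proves Theorem 1.3, and Section 3 uses it to prove Theorem 1.2. Theorems 1.4 and 1.5 are proved in Sections 4 and 5. We close with two problems.

## 2 Proof of Theorem 1.3

A *weighted graph* is a finite graph with a mass $m_v\ge0$ at each vertex. For a vertex set $U$, put $m(U)=\sum_{v\in U}m_v$ and $\int_Uf=\sum_{v\in U}m_vf_v$. An integral without a subscript runs over all vertices, and double integrals run over ordered pairs. With $A$ the adjacency matrix, the spectral radius $\rho$ is the maximum of
$$R(x)=\iint A_{uv}x_ux_v\Big/\int x^2 .$$

An *$r$-cover* is a nonnegative function $w$ on the edges whose sum over each $K_{r+1}$ is at least $\binom{r+1}2$. We set $w_{uv}=0$ on non-edges and put $w_v=\sum_u m_uw_{uv}$. The *cost* of the cover is $C=\int w_v$.

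When all masses equal $1$, linear programming duality shows that the least cost is $r(r+1)\nu^*_{r+1}(G)$. Multiplying all masses by $\lambda$ multiplies $\rho$ by $\lambda$ and $C$ by $\lambda^2$.

If all masses are positive, there is a *Perron vector* $x\ge0$ with
$$\int x^2=1,\qquad \int_{N(v)}x=\rho x_v\quad\text{for all }v. \tag{1}$$
If moreover the total mass is $1$, then $\rho\le1$ and $\rho x_v\le\int x\le1$. Keeping $x$ and $w$ fixed and differentiating, we get
$$\frac{\partial R(x)}{\partial m_v}=\rho x_v^2,\qquad \frac{\partial C}{\partial m_v}=2w_v. \tag{2}$$

Theorem 1.3 is the case of unit masses in the following lemma.

**Lemma 2.1.** *Every $r$-cover of a weighted graph of total mass $n$ satisfies $C\ge(\rho^2-p^2n^2)/(1-p^2)$.*

**Proof.** Suppose not. Fix the graph and the cover, and maximize $\rho^2-(1-p^2)C$ over all masses with total $1$. The maximum is $\tau^2$ for some $\tau>p$. Discard the vertices of mass zero, and let $x$ be a Perron vector.

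By homogeneity, $R(x)^2-(1-p^2)C-\tau^2(\sum_v m_v)^2$ is nonpositive for all masses, and it vanishes at the present ones. Hence (2) gives
$$(1-p^2)w_v=\rho^2x_v^2-\tau^2 .$$
Put $\delta_v=1-\rho x_v$. Since $w_v\ge0$, we have $0\le\delta_v<1/r$, and
$$w_v<1-\frac{r^2}{2r-1}\delta_v(2-\delta_v)\le1-r\delta_v. \tag{3}$$

We build a copy of $K_{r+1}$ that violates the cover condition. Choose $v_1$ with $\delta_{v_1}$ largest. Suppose that a clique $v_1,\dots,v_j$ with $j\le r$ has been chosen. Let $T_j$ be its common neighborhood, and put $D_j=\sum_{i\le j}\delta_{v_i}<1$.

Let $f(y)$ count the neighbors of $y$ in this clique. By (1) and the Cauchy–Schwarz inequality,
$$(j-D_j)^2=\Big(\int fx\Big)^2\le\int f^2\le(j-1)^2+(2j-1)m(T_j).$$
Thus
$$m(T_j)\ge\theta_j:=\frac{(1-D_j)(2j-1-D_j)}{2j-1}=1-\frac{2jD_j-D_j^2}{2j-1}>0.$$
By averaging, we can choose $v_{j+1}\in T_j$ such that
$$c_j:=\sum_{i\le j}w_{v_iv_{j+1}}\le\frac1{\theta_j}\sum_{i\le j}w_{v_i}.$$

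For $j\le r-1$ we have $j\theta_j\ge j-(j+1)D_j\ge j-rD_j$. So (3) gives $c_j<j$.

We estimate $c_r$ and $c_1$ more carefully. Put $z=r\delta_{v_1}$, $s=\sqrt{1-z}$ and $D=D_r\le z$. We have $r\sum_{i\le r}\delta_{v_i}^2\le zD$ and $2r-1-D\ge r$. The first inequality in (3) therefore yields
$$c_r<r+\frac{r\big(r\sum_{i\le r}\delta_{v_i}^2-D^2\big)}{(1-D)(2r-1-D)}\le r+\frac{D(z-D)}{1-D}\le r+(1-s)^2 .$$
The last step is the inequality $(1-D)+s^2/(1-D)\ge2s$. In the same way,
$$c_1<1-\frac{(r-1)^2z(2r-z)}{(2r-1)(r-z)^2}\le1-\frac{z}{(2-z)^2}=1-\frac{1-s^2}{(1+s^2)^2}\le1-(1-s)^2 .$$
Here the last step uses $(1-s)(1+s^2)\le1$ and $1+s^2\le1+s$.

Adding these estimates gives $\sum_{j=1}^rc_j<\binom{r+1}2$, a contradiction. ∎

## 3 Proof of Theorem 1.2

Balogh and Wigal use Zykov symmetrization, along which the number of edges is linear. The spectral radius is not linear along this operation, and the known spectral versions of it (see, for instance, [11]) do not track the cost of a cover. Claim 3.1 below is a symmetrization that controls both quantities.

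For $r=3$ we also need a sharper triangle bound in complete multipartite graphs. The removal of a largest part in its proof is a dual form of the induction step in [3].

**Lemma 3.1.** *Every $2$-cover of a weighted complete multipartite graph of total mass $n$ satisfies $C\ge(\rho-n/2)(\rho+n)$.*

**Proof.** Assume $n=1$. Let the parts have masses $a=a_1\ge a_2\ge\cdots$, and put $\sigma=\sum a_i^2$ and $h=1-a$. Let $H$ be the graph obtained by deleting the first part. Let $C_H$ be the cost of the cover restricted to $H$, and put $e_H=\iint_H A=h^2+a^2-\sigma$.

Choose $b$ in the first part with $w_b$ smallest. Then $C\ge C_H+2aw_b$. Summing the cover condition over the triangles through $b$ gives $3e_H\le C_H+2hw_b$.

We first show that $C\ge1-2\sigma$, by induction on the number of parts. If $a\ge1/2$, then $C\ge3e_H\ge2e_H\ge1-2\sigma$. If $a<1/2$, then the induction hypothesis for $H$ gives
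$$C\ge\frac ah\,3e_H+\Big(1-\frac ah\Big)C_H\ge1-2\sigma+\frac ah(a-\sigma). \tag{4}$$
This suffices, as $\sigma\le a$.

Now assume $\rho>1/2$, since otherwise there is nothing to prove. The eigenvalue equation is $\sum a_i/(\rho+a_i)=1$. Equivalently, $\mu:=1-\rho=\sum a_i^2/(\rho+a_i)$.

*Case 1: $a<1/2$.* We have $\mu\le a$ and $\sigma\le\mu(\rho+a)=\mu+\mu(a-\mu)$. Hence $a-\sigma\ge(a-\mu)(1-\mu)\ge(a-\mu)h$. By (4),
$$C\ge1-2\mu-(a-\mu)(2\mu-a)\ge1-2\mu-\mu\Big(\frac12-\mu\Big)=\Big(\rho-\frac12\Big)(\rho+1).$$

*Case 2: $a\ge1/2$.* Rescale the masses so that $\rho=1$; the total mass is now $n=a+h$. Put $\beta=(\sum_{i\ge2}a_i^2)^{1/2}$ and $j=\beta^2/(1+\beta)$. Then $C\ge3e_H=3h^2-3\beta^2$, and
$$\frac1{1+a}=\sum_{i\ge2}\frac{a_i}{1+a_i}\le h-j.$$
Since $1/y\ge4-4y$ for $y>0$, we obtain $n-1+3h\ge2+4j$. Therefore
$$(n-1)^2+3h^2\ge\frac{(n-1+3h)^2}4\ge(1+2j)^2=1+3\beta^2+\frac{\beta^2(1-\beta)^2}{(1+\beta)^2}.$$
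So $C\ge n(2-n)$. This is at least $(1-n/2)(1+n)$, because $1\le n\le2$. ∎

We now prove Theorem 1.2.

**Proof.** We show that $C\ge rn(\rho-pn)$ for every $r$-cover of a weighted graph of total mass $n$. Suppose that this fails for some graph and cover.

Maximize $\rho-C/r$ over all subgraphs, with the restricted cover, and over all masses with total $1$. The maximum $\ell$ is attained, and $\ell>p$. From now on $G$ is a maximizer without vertices of mass zero, and $x$ is its Perron vector.

Every weighted subgraph of $G$ with total mass $n^*$, spectral radius $\rho^*$ and cost $C^*$ satisfies
$$n^*\rho^*-C^*/r\le\ell\,(n^*)^2. \tag{5}$$
Put $\kappa=2\ell-\rho$. As in Lemma 2.1, it follows from (2) and (5) that
$$C=r(\rho-\ell),\qquad \frac2rw_v=\rho x_v^2-\kappa\quad\text{for all }v. \tag{6}$$
In particular $p<\ell\le\rho\le1$ and $\rho x_v^2\ge\kappa>0$.

Call a vertex $b$ *good* if $V(G)\setminus N(b)$ is independent and completely joined to $N(b)$.

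**Claim 3.1.** *Let $b$ be a vertex, $N=N(b)$ and $D=V(G)\setminus N$. If $x_y\ge x_b$ for all $y\in D$ and $2\ell\,m(D)<\rho x_b^2$, then $b$ is good.*

*Proof.* For $y\in D$ put
$$x'_y=\frac1\rho\int_{N\cap N(y)}x,\qquad w'_y=\sum_{z\in N}m_zw_{yz},\qquad h_y=\rho (x'_y)^2-\kappa-\frac2rw'_y .$$
Then $x'_y\le x_b\le x_y$ and $h_b=0$.

Delete all edges inside $D$, and treat each $y\in D$ as follows.

- If $h_y>0$, keep the mass of $y$ and put $(x^*_y,w^*_y)=(x'_y,w'_y)$.
- If $h_y\le0$, transfer the mass of $y$ to $b$ and put $(x^*_y,w^*_y)=(x_b,w_b)$.

In both cases $x'_y\le x_y^*\le x_b$ and $\rho (x^*_y)^2-\kappa-\frac2rw^*_y=\max\{h_y,0\}$. Finally, add to $b$ the extra mass
$$u=x_b^{-2}\int_Dx^*(x-x^*).$$
All integrals in this proof use the original masses.

In the new weighted graph, use the test vector that equals $x$ on $N$ and $x^*$ on $D$. Let $E^*$ and $X^*$ be the numerator and denominator of its Rayleigh quotient. Then
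$$X^*=1-\int_D\big(x^2-(x^*)^2\big)+ux_b^2\le1 .$$
By (1), $\iint_NA_{yz}x_yx_z=\rho\int_Nx^2-\rho\int_Dxx'$. Hence
$$\eta:=E^*-\rho X^*=\rho\int_D\big((x^*)^2-xx'\big)+\rho ux_b^2=\rho\int_Dx(x^*-x')\ge0 .$$
So the new spectral radius is at least $\rho+\eta$.

The new cost $C^*$ satisfies $C-C^*=\int_D(w_y+w'_y-2w^*_y)-2uw_b$. Substituting (6) and the definition of $h_y$, we find
$$\eta+\frac{C-C^*}r=\kappa u+\frac12\int_D\big(\rho(x-x')^2+|h|\big).$$
Apply (5) with $n^*=1+u$, and use $\rho+\kappa=2\ell$. This gives
$$\frac\rho2\int_D(x-x')^2\le\ell u^2\le\frac{\ell}{x_b^2}\Big(\int_D(x-x')\Big)^2\le\frac{\ell\, m(D)}{x_b^2}\int_D(x-x')^2 .$$
The hypothesis now forces $x_y=x'_y=x_b$ for all $y\in D$. By (1), each $y\in D$ is adjacent to all of $N$ and to no vertex of $D$. ∎

From now on $b$ is a vertex with $x_b$ smallest. Put $N=N(b)$, $D=V(G)\setminus N$ and $H=G[N]$, and let $C_H$ be the cost of $w$ on $H$. Define
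$$n'=m(N),\qquad d=1-n',\qquad a=\frac1{x_b}\int_Dx\ge d,\qquad \xi=\rho x_b^2\ge\kappa .$$
By (1), $(\rho+a)x_b=\int x\le1$. Also $\rho x_b=\int_Nx\le n'/\rho$. Hence
$$\xi\le\frac{\rho}{(\rho+a)^2},\qquad n'\ge\rho\sqrt{\rho\kappa}. \tag{7}$$

**Claim 3.2.** *We have $\rho(H)\ge\rho-an'/\rho$. Moreover, $H$ has an $(r-1)$-cover whose cost $C'$ satisfies*
$$(r+1)C'\le(r-1)C_H+2n'w_b .$$

*Proof.* Let $X_N=\int_Nx^2$. By (1),
$$\iint_NA_{yz}x_yx_z\ge\rho X_N-\int_Dx\int_Nx=\rho X_N-a\rho x_b^2 .$$
By the Cauchy–Schwarz inequality, $\rho^2x_b^2\le n'X_N$. The first assertion follows.

For the second, give each edge $yz$ of $H$ the weight $\big((r-1)w_{yz}+w_{by}+w_{bz}\big)/(r+1)$. Every $K_r$ in $H$ forms a $K_{r+1}$ with $b$, so its total weight is at least $\frac{r-1}{r+1}\binom{r+1}2=\binom r2$. The bound on the cost follows by summation. ∎

**Claim 3.3.** $2\ell d<\xi$.

*Proof.* First let $r\ge4$. Then $2\ell>3/2$ and $\rho\kappa=\rho(2\ell-\rho)\ge2\ell-1>1/2$. By (7), $2\ell n'>\rho$. Hence $2\ell d<2\ell-\rho=\kappa\le\xi$.

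Now let $r=3$, and suppose that $\xi\le2\ell d$. Put
$$\varepsilon=\ell-\tfrac23>0,\qquad \beta=\tfrac34\rho,\qquad \alpha=1-\beta\in[\tfrac14,\tfrac12),$$
so that $\kappa=\frac43\alpha+2\varepsilon$. We have $d\ge\kappa/(2\ell)=1-\rho/(2\ell)\ge\alpha$. Write $d=\alpha+z$ and $n'=\beta-z$, where $z\ge0$.

We record two consequences of (7).

- We have $(n')^2\ge\rho^3(\frac43-\rho)\ge(\frac23)^4$, so $d\le\frac59$.
- We have $\frac43\alpha(\rho+\alpha)^2\le\rho$. If $\rho\le\frac34$, the left side is at least $\frac7{12}(\frac76)^2>\frac34$, which is impossible. So $\beta>\frac9{16}$.

By (6) and the Cauchy–Schwarz inequality,
$$C_H\le C-\int_Dw_y\le3(\rho-\ell)-\frac32\Big(\frac{\xi a^2}d-\kappa d\Big).$$
Claim 3.2 therefore gives
$$C'\le\frac32(\rho-\ell)-\frac34\kappa(n'-d)-\frac34\xi\Big(\frac{a^2}d-n'\Big).$$
In the other direction, apply Lemma 2.1 to $H$. Using $y^2\ge2y_0y-y_0^2$ with $y_0=\frac9{16}\rho$, and then Claim 3.2, we get
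$$C'\ge\frac43\rho(H)^2-\frac{(n')^2}3\ge\frac{23}{12}\beta^2-\frac32an'-\frac{(n')^2}3 .$$
Together these two bounds yield
$$0\ge\frac{23}{12}\beta^2+2\alpha-1-\frac{(n')^2}3+\alpha(n'-d)+3\varepsilon n'+\frac34\xi\Big(\frac{a^2}d-n'\Big)-\frac32an' .$$

Let $g=\min\{\frac34\xi,d\}$. Then $\alpha\le g\le d$ and $0\le\frac34\xi-g\le\frac32\varepsilon$. Also $ga^2/d-\frac32an'\ge-9(n')^2d/(16g)$. It follows that $\Psi(g)<0$, where
$$\Psi(g)=\frac{23}{12}\beta^2+2\alpha-1-\frac{(n')^2}3+\alpha(n'-d)-gn'-\frac{9(n')^2d}{16g}.$$
This function is concave in $g$. To reach a contradiction it is enough to show that it is positive at $g=d$ and at $g=\alpha$.

Since $\beta>\frac9{16}$,
$$\Psi(d)=\frac{\beta^2}{48}+\Big(\frac{43}{24}\beta-1\Big)z+\frac5{48}z^2>0 .$$
At the other endpoint,
$$12\alpha\Psi(\alpha)=\frac{\alpha\beta^2}4+Pz+Qz^2,$$
where
$$P=\frac{43}2\alpha\beta-12\alpha^2-\frac{27}4\beta^2,\qquad Q=\frac{27}2\beta-\frac{43}4\alpha-\frac{27}4z .$$
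Here $\alpha\beta^2/4\ge\frac1{32}$. Since $z\le\frac59-\alpha$, we have $Q\ge\frac{39}4-\frac{35}2\alpha>0$. The coefficient $P$ is concave in $\alpha$, with values $-\frac{33}{64}$, $\frac49$, $\frac{11}{16}$ at $\alpha=\frac14,\frac13,\frac12$.

If $\alpha\ge\frac13$, then $P>0$, and so $\Psi(\alpha)>0$. If $\alpha<\frac13$, then
$$12\alpha\Psi(\alpha)\ge\frac1{32}-\frac{33}{64}z+3z^2>0,$$
because this quadratic has negative discriminant. ∎

**Claim 3.4.** *The graph $G$ is complete multipartite, $D$ is one of its parts, and $1-\rho\le a=d<1/2$.*

*Proof.* By Claims 3.1 and 3.3, $b$ is good. So $x$ is constant on $D$, and $a=d$. From $\rho x_b=\int_Nx\ge n'x_b$ we get $a\ge1-\rho$. By Claim 3.3 and (7),
$$a<\frac{\rho}{2\ell(\rho+a)^2}\le\frac1{8\ell a}<\frac3{16a},$$
so $a<1/2$.

Suppose that some vertex is not good, and take such a vertex $y$ with $x_y$ smallest. A good non-neighbor of $y$ would have the same neighborhood as $y$, which would make $y$ good. Hence $x\ge x_y$ on $D_y=V(G)\setminus N(y)$. By (1),
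$$m(D_y)\le\frac1{x_y}\int x-\rho\le\frac1{x_b}\int x-\rho=a .$$
Thus $2\ell\,m(D_y)<\xi\le\rho x_y^2$, and Claim 3.1 shows that $y$ is good after all. ∎

**Claim 3.5.** *Let $U=(r-1)\rho(H)-(r-2)n'$. If $U\ge0$, then $(r+1)C'\ge U(U+rn')$.*

*Proof.* For $r=3$ this is Lemma 3.1 applied to $H$. For $r\ge4$, Lemma 2.1 with $r-1$ in place of $r$ gives
$$C'\ge U\Big(n'-\frac{n'-U}{2r-3}\Big)\ge U\Big(n'-\frac{n'-U}{r+1}\Big),$$
since $U\le n'$ and $2r-3\ge r+1$. ∎

We can now finish the proof. Put
$$\Delta=\rho+a-1\in[0,\tfrac12),\qquad s=1-ra,\qquad v=r(\rho-p)=s+r\Delta\in(0,1].$$
Then $rn'=r-1+s$ and $r\rho=r-1+v$. By Claim 3.2,
$$U\ge U_0:=s+B,\qquad\text{where } B=\frac{(r-1)\Delta(1+\Delta)}\rho .$$
By (6), $w_y=w_b$ for all $y\in D$, so $C_H=C-2aw_b$. Also $C<v$. Claim 3.2 therefore gives
$$(r+1)C'<(r-1)v+2sw_b .$$
In view of Claim 3.5, we have a contradiction once we show that $U_0\ge0$ and
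$$U_0(U_0+r-1+s)\ge(r-1)v+2sw_b . \tag{8}$$

*Case 1: $s\ge0$.* Clearly $U_0\ge0$. By (6) and (7),
$$2w_b\le r\Big(\frac\rho{(1+\Delta)^2}+\rho-2p\Big)=2v-r\rho\frac{\Delta(2+\Delta)}{(1+\Delta)^2}\le2v-r\rho\Delta .$$
After subtracting $(r-1)s+2s^2$ from both sides, (8) reduces to
$$B(r-1+3s+B)\ge r\Delta\big(r-1+(2-\rho)s\big).$$
This is trivial if $\Delta=0$. Otherwise, multiply it by $\rho/((r-1)\Delta)$. It then follows from
$$(1+\Delta)(r-1+3s+B)\ge r-1+3s+r\Delta=r\rho+2s\ge r\rho+\frac r{r-1}\rho(2-\rho)s,$$
where we used $B\ge\Delta$.

*Case 2: $s<0$.* Put $y=-s$. Then $y<r/2-1$, because $a<1/2$. Substituting $r\Delta=v+y$ gives $U_0=v+\zeta$, where
$$\zeta=\frac{(v+y)\big((r-1)y-v\big)}{r(r-1+v)}\ge-\frac{v^2}{r(r-1)} .$$
So $U_0>0$. Let $q=(r-1+2v-y)/(r-1+v)$, and note that $\frac r{2(r-1)}\le q\le2$. Expanding and dropping $\zeta^2$, we get
$$U_0(U_0+r-1+s)-(r-1)v\ge v(v-y)+\frac qr(v+y)\big((r-1)y-v\big).$$

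If $y\le v$, then $(v+y)((r-1)y-v)\ge(v+y)(2y-v)\ge-v(v-y)$. If $y>v$, then $(v+y)((r-1)y-v)\ge2(r-1)v(y-v)$. In both cases the right side above is nonnegative. Since $sw_b\le0$, this proves (8), and Theorem 1.2 follows. ∎

## 4 Proof of Theorem 1.4

Let $\nu_F(G)$ be the maximum number of edge-disjoint copies of $F$ in $G$. We use two known results about graphs $G$ of order $n$.

**Lemma 4.1** (Haxell and Rödl [8]). $\nu_{K_{r+1}}(G)\ge\nu^*_{r+1}(G)-o(n^2)$.

**Lemma 4.2** (Yuster [18]). *If $F$ is fixed and $\chi(F)=r+1$, then $e(F)\nu_F(G)\ge\binom{r+1}2\nu_{K_{r+1}}(G)-o(n^2)$.*

**Proof of Theorem 1.4.** Suppose that $\rho(G)$ exceeds the stated bound. Apply Theorem 1.2 if $r\ge3$ and Theorem 1.3 if $r=2$. With Lemma 4.1, this gives edge-disjoint copies of $K_{r+1}$ covering at least $L+\varepsilon n^2/2$ edges.

The graphs $F_i$ fall into at most $t=t(h)$ isomorphism classes. Let $L_j$ be the total size of the graphs in the $j$th class. Divide the cliques into groups so that the $j$th group covers at least $L_j+\varepsilon n^2/(3t)$ edges. Lemma 4.2, applied to the union of the $j$th group, packs all the graphs of the $j$th class into that union. So $G$ contains a member of $\mathbb G(F_1,\dots,F_k)$. ∎

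## 5 Proof of Theorem 1.5

Put $\gamma=\gamma(F)$. Fix an independent set $I$ attaining $\gamma$, and an $r$-coloring of $F-I$.

Merge $I$ with the color class to which it sends fewest edges. This partitions $V(F)$ into $r$ classes, of which only the first contains edges. These edges form a bipartite graph $M$ without isolated vertices, and $1\le e(M)\le\gamma/r$. If $F$ is color-critical, we instead use a partition for which $M=K_2$.

By the Kővári–Sós–Turán theorem, ${\rm ex}(n,M)=O(n^{2-c})$ for some $c\in(0,1]$. For $M=K_2$ we take $c=1$.

The next lemma follows the two-stage packing scheme of Allen, Böttcher and Person [1]. We pack in rotated bundles in order to obtain the exact constant $\gamma/r$.

**Lemma 5.1.** *For each $\varepsilon>0$ there is $\delta>0$ with the following property. If $G$ has large order $n$, minimum degree at least $(p-\delta)n$ and $\nu_F(G)\le\delta n^2$, then $V(G)$ has a partition $V_1,\dots,V_r$ with $|V_i|\le(1/r+\varepsilon)n$ and*
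$$\sum_ie(V_i)\le(1+\varepsilon)\frac\gamma r\nu_F(G)+O(n^{2-c}).$$

**Proof.** Choose constants $\delta\ll\delta_1\ll\beta\ll\eta\ll\varepsilon,1/|F|$, and a sufficiently large constant $K$.

Deleting the edges of a maximum packing leaves an $F$-free graph with at least $(p/2-O(\delta))n^2$ edges. We apply the Erdős–Simonovits stability theorem [15]: an $F$-free graph with $(p/2-o(1))n^2$ edges differs from $T_{n,r}$ in $o(n^2)$ edges. It follows that a maximum $r$-cut $V_1,\dots,V_r$ of $G$ has parts of size $(1/r\pm\delta_1)n$, at most $\delta_1n^2$ edges inside the parts, and at most $\delta_1n^2$ missing cross edges.

Let $d^*(v)$ be the number of neighbors of $v$ in its own part. By maximality of the cut, $v$ has at least $d^*(v)$ neighbors in every part. Put $X=\{v:d^*(v)\ge\eta n\}$ and $W_i=V_i\setminus X$. Then $|X|\le\eta^2n$, and each vertex of $W_i$ has at most $2\eta n$ non-neighbors outside $V_i$.

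We build a packing of copies of $F$. At any time it uses at most $e(F)\delta n^2$ edges. Call a vertex outside $X$ *overloaded* if at least $\eta n$ of its edges are used. There are never more than $\delta_1n$ overloaded vertices.

*Stage 1.* For $v\in X$, let $f(v)$ be the minimum over $i$ of the number of unused edges from $v$ to $W_i$. Initially $f(v)\ge d^*(v)-\eta^2n$.

Suppose that at least $K$ vertices have $f(v)\ge\eta^2n$. Each of them is joined by unused edges to all entries of at least an $\eta^{2r}$ fraction of the tuples in $W_1\times\dots\times W_r$. By convexity, some $|I|$ of them have at least $2\beta n$ common neighbors along unused edges in every $W_i$.

Discard the overloaded vertices from these common neighborhoods. Only $O(\delta_1n^2)$ cross pairs are missing or used. So the remaining sets contain a complete $r$-partite graph of unused edges with parts of size $r|F|$.

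Embed $r$ copies of $F$ that agree on $I$ and are otherwise vertex-disjoint. Map $I$ to the chosen vertices, and place the color classes of $F-I$ in the parts according to the $r$ cyclic shifts. The vertex playing the role of $u\in I$ loses exactly $d_F(u)$ edges to each $W_i$. Thus $\sum_Xf(v)$ drops by $\gamma$.

Repeat this as long as possible. The number $k_1$ of copies obtained satisfies
$$\frac\gamma rk_1\ge\sum_{v\in X}\big(d^*(v)-2\eta^2n\big)-Kn\ge(1-2\eta)\sum_{v\in X}d^*(v)-Kn .$$

*Stage 2.* No edge inside a set $W_i$ has been used so far. Take a maximal family of edge-disjoint copies of $M$ inside these sets. Its size $k_2$ satisfies
$$\frac\gamma rk_2\ge e(M)k_2\ge\sum_ie(W_i)-r\cdot{\rm ex}(n,M).$$

Extend these copies one at a time to copies of $F$. We use only unused cross edges, and we add only vertices outside $X$ that are not overloaded. A vertex outside $X$ lies in at most $\eta n$ of the copies of $M$, so it never has more than $O(\eta n)$ used edges. Each new vertex must be joined to at most $|F|$ earlier vertices in other parts. It therefore has at least $n/r-O(\eta n)>0$ choices, and every extension succeeds.

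Finally, $k_1+k_2\le\nu_F(G)$ and $\sum_ie(V_i)\le\sum_Xd^*(v)+\sum_ie(W_i)$. The lemma follows. ∎

**Proof of Theorem 1.5.** *Lower bounds.* Let $q=\lfloor\gamma(k-1)/n\rfloor$ and $G=E_q+T_{n-q,r}$. Note that $q\to\infty$ and $q=o(n)$.

Every copy of $F$ in $G$ uses at least $\gamma$ edges that meet $E_q$. Hence $\nu_F(G)\le k-1$. We have $e(G)=e(T_{n,r})+(1+o(1))qn/r$. A test vector that is constant on $E_q$ and on its complement shows that $\rho(G)$ is at least the positive root of
$$z\Big(z-\frac{2e(T_{n-q,r})}{n-q}\Big)=q(n-q).$$
This root is $pn+(1/p-p+o(1))q$, and $1/p-p=\frac{2r-1}{r(r-1)}$. Both lower bounds follow.

*Upper bounds.* Fix a small $\varepsilon>0$ and take $\delta$ from Lemma 5.1. Let $G$ have order $n$ and $\nu_F(G)<k$. By Theorem 1.4, every subgraph $G'$ of order $n'\ge n/2$ satisfies
$$2e(G')/n'\le\rho(G')\le(p+o(1))n'. \tag{9}$$

For the edge bound, assume $e(G)\ge pn^2/2$. Repeatedly delete a vertex of degree less than $(p-\delta)n'$, where $n'$ is the current order. Each step increases $e(G')-p(n')^2/2$ by at least $\delta n'-1$. By (9), the process stops after $o(n)$ steps. Lemma 5.1, applied to the final graph, gives
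$$e(G)-\frac{pn^2}2\le e(G')-\frac{p(n')^2}2\le(1+\varepsilon)\frac\gamma rk+O(n^{2-c}).$$

For the spectral bound, assume $\rho(G)\ge pn$. Following Nikiforov [14], repeatedly delete a vertex whose entry in a nonnegative unit eigenvector for $\rho(G')$ satisfies $x_v^2<(1-\delta/4)/n'$. The Rayleigh quotient gives
$$\rho(G'-v)\ge\rho(G')\frac{1-2x_v^2}{1-x_v^2}.$$
So each step multiplies $\rho(G')/n'$ by at least $1+\delta/(8n')$. By (9), this process also stops after $o(n)$ steps.

In the final graph $G'$, each vertex $v$ satisfies
$$p^2n'\Big(1-\frac\delta4\Big)\le\rho(G')^2x_v^2\le d(v)\sum_{u\in N(v)}x_u^2\le d(v)\Big(\frac{d(v)}{n'}+\frac\delta4\Big).$$
Hence $d(v)\ge(p-\delta)n'$. Take the partition of $G'$ given by Lemma 5.1.

Give every vertex of $G'$ mass $1/n'$, and let $x$ be the Perron vector of this weighted graph. Write $x=S+f$, where $S=\int x\le1$ and $\int f=0$. Put $V=\int f^2=1-S^2$. Let $J$ be the adjacency matrix of the edges inside the parts, and put $z_v=\sum_u J_{uv}/n'$. Then
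$$\theta:=\int z=\frac{2\sum_ie(V_i)}{(n')^2}=o(1).$$

The cross edges contribute at most $pS^2$ to the Rayleigh quotient. By the Cauchy–Schwarz inequality,
$$\frac{\rho(G')}{n'}\le p(1-V)+\theta+2\Big(V\int z^2\Big)^{1/2}+\sqrt\theta\,V\le p+\theta+\frac{\int z^2}{p-\sqrt\theta}.$$
For an edge $uv$ inside $V_i$, the sum $z_u+z_v$ is at most $|V_i|/n'$ plus the mass of the common neighbors of $u$ and $v$ in $V_i$. The homomorphism density of triangles in $J$ is at most $\theta^{3/2}$. Hence
$$\int z^2=\frac12\iint J_{uv}(z_u+z_v)\le\frac12\Big(\frac1r+\varepsilon\Big)\theta+\frac12\theta^{3/2}.$$
It follows that
$$\frac{\rho(G)}n\le\frac{\rho(G')}{n'}\le p+\Big(\frac{2r-1}{2r-2}+O(\varepsilon)\Big)\theta\le p+\Big(\frac{(2r-1)\gamma}{r(r-1)}+O(\varepsilon)\Big)\frac k{n^2}.$$
Letting $\varepsilon\to0$ completes the proof. ∎

## 6 Concluding remarks

Our proof of Theorem 1.2 does not cover triangles, and this case has an additional feature. The graph $K_{n/3}+E_{2n/3}$ has spectral radius $(2/3+o(1))n$. Each of its triangles uses an edge of the clique, so $\nu_3^*\le n^2/18$. The inequality below would therefore be asymptotically tight for this graph, as well as for $T_{n,2}$ and $K_n$.

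**Problem 6.1.** *Does every graph of order $n$ satisfy $\nu_3^*(G)\ge\frac n3\big(\rho(G)-\frac n2\big)$?*

Case 2 of Lemma 3.1 proves this for complete multipartite graphs with a part containing at least half of the vertices.

Theorems 1.4 and 1.5 leave the exact asymptotics open when $k$ is quadratic.

**Problem 6.2.** *For a non-bipartite graph $F$ and fixed $0<\alpha<1/(2e(F))$, determine ${\rm spex}\big(n,\mathbb G_{\lfloor\alpha n^2\rfloor}(F)\big)$ up to $o(n)$.*
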